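\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bs}{{\bf s}}
\allowdisplaybreaks

\begin{document}

\title{Minimax rates for estimating the Wiener density of intentionally corrupted functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random curves that are privatised by adding Wiener processes have a density with respect to the law of the noise. When the second moments of the curves decay like $\exp(-am^\gamma)$ along a basis, with $0<\gamma<1$, Delaigle and Meister placed the minimax mean integrated squared error for this density between $n^{-1/(2-\gamma)+o(1)}$ and $n^{-\gamma+o(1)}$, and left the exact rate open. We show that the exponent is $1/(2-\gamma)$ and determine the minimax risk up to a power of $\log n$. The rate contains an additional factor $\exp\{(c_*+o(1))\log n/\log\log n\}$ with an explicit constant $c_*$. No linear estimator improves on the exponent $\gamma$. We also treat all $\gamma\geq1$, and we find the minimax exponent under every polynomial decay. One least squares estimator with data-driven parameters attains all these rates in expectation.
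\end{abstract}

\noindent{\small\textit{Keywords:} adaptive estimation, differential privacy, infinite-dimensional Gaussian mixtures, minimax rates, spherical harmonics.}

\section{Introduction}

A standard way of protecting a confidential curve is to add an independent Gaussian process before it is released; see Hall et al.~(2013). Delaigle and Meister~(2021) observed that this has a statistical benefit. If the noise is a Wiener process, the released curves have a density $f_Y$ with respect to its law, and $f_Y$ identifies the distribution of the original curves. Procedures based on densities, such as the Bayes classifier, then become available for functional data.

How well can $f_Y$ be estimated from $n$ curves? For general Wiener densities, the series estimator of Dabo-Niang~(2004) comes with logarithmic rates. Delaigle and Meister~(2021) assumed that the second moments decay like $\exp(-am^\gamma)$, $0<\gamma<1$, and constructed a Hermite series estimator with mean integrated squared error at most $n^{-\gamma+o(1)}$. They also proved a minimax lower bound with exponent $\gamma+(1-\gamma)^2/(2-\gamma)=1/(2-\gamma)$. They posed the exact rate as an open problem, and expected the gap to come from the lower bound. We are not aware of any later improvement of either bound.

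The density $f_Y$ is a Gaussian location mixture in infinitely many dimensions. In fixed dimension, Kim~(2014) and Kim and Guntuboyina~(2022) found the minimax rate in the Lebesgue $L_2$-distance. For the Hellinger distance, see Jia et al.~(2023) and Chen and Wu~(2026), and see Doss et al.~(2023) for high-dimensional mixtures with a bounded number of components. These results do not cover our problem, in which the loss is different and neither the dimension nor the number of components is bounded.

In this paper we show that it is the upper bound which can be improved. The minimax exponent is $1/(2-\gamma)$, whereas $\gamma$ is the best exponent for linear estimators. The difference is largest for small $\gamma$, where the two exponents tend to $1/2$ and $0$. Beyond the exponent, we give an explicit sequence that equals the minimax risk up to a logarithmic factor, which also requires a sharper lower bound. We then remove the restriction $\gamma<1$, and show that polynomial rates do not need exponential decay at all.

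Section~\ref{sec:model} describes the model. In Section~\ref{sec:method} we define the estimator and a rule for choosing its parameters. The results are stated in Section~\ref{sec:theory} and proved in Section~\ref{sec:proofs}.

\section{Model and data}\label{sec:model}

\subsection{Model and assumptions}

The data are curves on $[0,1]$ of the form
$$Y_i=X_i+\sigma W_i,\qquad i=1,\ldots,n.$$
The $X_i$'s are copies of a random function $X$, the $W_i$'s are standard Wiener processes, all of them are independent, and $\sigma>0$ is known. Fix an orthonormal basis $\{\varphi_j\}_{j\ge1}$ of $L_2([0,1])$, and put $\theta_j=\sigma^{-1}\int_0^1\varphi_j(t)X'(t)\,dt$ and $\Gamma_{jj'}=E(\theta_j\theta_{j'})$. We write $\theta\cdot\theta'$ and $|\theta|$ for the inner product and norm of $\ell_2$.

\medskip\noindent{\bf Assumption 1}\\
Almost surely, $X$ is twice continuously differentiable and $X(0)=0$.

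\medskip\noindent{\bf Assumption 2}\\
Almost surely, $|\theta|\le R$, where $R>0$ is a constant.

\medskip\noindent{\bf Assumption 3}\\
For all $m\geq1$, $\big(\sum_{j,j'>m}\Gamma_{jj'}^2\big)^{1/2}\le\rho_m$.

\medskip
For positive constants $A,a,\gamma,b$, the class of laws of $X$ that satisfy these assumptions is denoted by
$$\cF_\gamma\ \text{ if }\rho_m=A\exp(-am^\gamma),\qquad\qquad \cG_b\ \text{ if }\rho_m=Am^{-b}.$$
The class $\cF_\gamma$ is that of Delaigle and Meister~(2021), whose constants are $C_{X,1}=\sigma R$, $C_{X,2}=\sigma^4A^2$ and $C_{X,3}=2a$. As they do, we assume for the lower bounds that the $\varphi_j$'s are continuously differentiable. Then any $\theta$ with finitely many nonzero coordinates comes from a curve that satisfies Assumption~1. Our upper bounds hold for every basis.

\subsection{Density of the contaminated data}

Let $P_V$ be the law of $\sigma W_1$ and let $f_Y$ be the density of $Y_1$ with respect to $P_V$. The risk of an estimator and the minimax risk over a class $\cF$ are
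$$\cR(\hat f,f_Y)=E\int(\hat f-f_Y)^2\,dP_V,\qquad \cR_n^*(\cF)=\inf_{\hat f}\sup_{\cF}\cR(\hat f,f_Y).$$

Observing $Y_i$ is equivalent to observing $Z_i=(\sigma^{-1}\int_0^1\varphi_j\,dY_i)_{j\ge1}$, which is a copy of $\theta$ plus a sequence of independent $N(0,1)$ variables. Let $\mu$ be the law of this Gaussian sequence. We identify $L_2(P_V)$ with $L_2(\mu)$, whose inner product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. If $Q$ is the law of $\theta$, the Cameron--Martin formula identifies $f_Y$ with
\begin{equation}\label{eq:mix}
f_Q=\int\Phi_\theta\,dQ(\theta),\qquad \Phi_\theta(z)=e^{\theta\cdot z-|\theta|^2/2},\qquad \langle\Phi_\theta,\Phi_{\theta'}\rangle=e^{\theta\cdot\theta'}.
\end{equation}
We regard $\R^M$ as the span of the first $M$ coordinates of $\ell_2$.

\section{Methodology}\label{sec:method}

\subsection{Existing methods}

Delaigle and Meister~(2021) estimate by sample means the Hermite coefficients of $f_Y$ that involve the first $m$ coordinates and have total degree at most $K$. For given $m$, $K$ and basis, their estimator is \emph{linear}: it has the form $n^{-1}\sum_iG_n(Z_i)$ for a deterministic measurable map $G_n$ with values in $L_2(\mu)$. So is the estimator of Dabo-Niang~(2004).

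The coefficients of degree $k$ form the tensor $E\theta^{\otimes k}/\sqrt{k!}$. This is an average of bounded tensors of rank one, which is a much stronger restriction than a bound on the sum of squares of its entries. We exploit it by fitting a mixture.

\subsection{Least squares over mixing distributions}

Throughout, $L=\log n$. To limit the influence of single observations we use the truncated kernel $\psi_\theta=\min(\Phi_\theta,B)$, where $B=\exp(L^{2/3})$. Put $|\theta|_*=(\sum_jj\theta_j^2)^{1/2}$. Given a dimension $M$, a radius $r$ and a penalty $\tau\ge0$, let $\hat Q$ minimise
\begin{equation}\label{eq:crit}
\iint e^{\theta\cdot\theta'}dG(\theta)\,dG(\theta')-\frac2n\sum_{i=1}^n\int\psi_\theta(Z_i)\,dG(\theta)+\tau\int|\theta|_*\,dG(\theta)
\end{equation}
over all probability measures $G$ on $\{\theta\in\R^M:|\theta|\le r\}$. The criterion is continuous on a compact metrisable set, so a measurable minimiser exists. Our estimator is
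$$\hat f^{[M,r,\tau]}=f_{\hat Q}.$$
It is always a probability density, and Assumption~3 is not imposed on $\hat Q$. The penalty is needed only for the classes $\cG_b$.

Least squares fitting of convex combinations of densities is classical; see Rigollet and Tsybakov~(2007), and Bunea et al.~(2010) for weighted $\ell_1$-penalties. The difficulty here is that the dictionary is infinite and highly dependent, and that $f_Y$ is unbounded.

\subsection{Choosing the parameters $M$, $r$ and $\tau$}\label{sec:CV}

We use a hold-out version of least squares cross-validation (Rudemo, 1982). From the first $n_1=\lceil n/2\rceil$ observations, compute $\hat f^{[M,r,\tau]}$ for all powers of two $M\le n$, all positive multiples $r\le\log L$ of $1/L$, and $\tau\in\{0,(\log n_1)^2/\sqrt{n_1}\}$. Let $\hat f_{\rm CV}$ be a candidate $g$ that minimises
$$\|g\|^2-\frac{2}{n-n_1}\sum_{i>n_1}g(Z_i).$$
This estimator uses none of $R,A,a,\gamma,b$.

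\section{Theoretical properties}\label{sec:theory}

\subsection{Minimax rate for $0<\gamma<1$}

For integers $m\ge3$ and $l\ge0$, define
$$d_{m,l}=\frac{m+2l-2}{m+l-2}\binom{m+l-2}{l},\qquad \lambda_{m,l}=\frac{R^{2l}}{m(m+2)\cdots(m+2l-2)},$$
with $\lambda_{m,0}=1$. Here $d_{m,l}$ is the dimension of the space of spherical harmonics of degree $l$ in $\R^m$, and $\lambda_{m,l}$ measures the effect on $f_Q$ of perturbing $Q$ by such a harmonic. Call $(m,l)$ \emph{admissible} if $d_{m,l}\le n\exp(-2am^\gamma)\lambda_{m,l}$, and put
$$D_n=\max\{d_{m,l}:(m,l)\text{ is admissible}\}.$$
For the classes $\cF_\gamma$, we write $\hat f$ for $\hat f^{[M,r,\tau]}$ with any deterministic parameters such that
\begin{equation}\label{eq:par}
(L/a)^{1/\gamma}\le M\le2(L/a)^{1/\gamma},\qquad R\le r\le R+1/L,\qquad\tau=0.
\end{equation}

\begin{thm}\label{T:1}
Let $0<\gamma<1$. There are constants $c,C>0$ such that, for all large $n$,
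$$c\,\frac{D_n}{n}\le\cR_n^*(\cF_\gamma)\le\sup_{\cF_\gamma}\cR(\hat f,f_Y)\le(\log n)^C\frac{D_n}{n}.$$
Moreover,
\begin{equation}\label{eq:Dn}
\frac{D_n}n=n^{-1/(2-\gamma)}\exp\Big\{\big(c_*+o(1)\big)\frac{\log n}{\log\log n}\Big\},\qquad c_*=\frac{\gamma}{(2-\gamma)^2}\log\frac{R^{2(1-\gamma)}}{2a(1-\gamma)}.
\end{equation}
\end{thm}

The constant $c_*$ can have either sign, depending on the signal-to-noise ratio $R$. Unless it vanishes, the minimax risk is not of the form $n^{-1/(2-\gamma)}(\log n)^{O(1)}$. The next result shows that no deterministic choice of parameters or weights makes a series estimator optimal.

\begin{prop}\label{P:lin}
Let $0<\gamma<1$. Every sequence of linear estimators has maximal risk over $\cF_\gamma$ at least $n^{-\gamma+o(1)}$.
\end{prop}

\subsection{Faster and slower decay}

For $\gamma\ge1$ the exponent is one. The loss relative to the parametric rate exceeds every power of $\log n$, and it changes form at $\gamma=2$.

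\begin{thm}\label{T:2}
Let $\gamma\ge1$. Both $\cR_n^*(\cF_\gamma)$ and $\sup_{\cF_\gamma}\cR(\hat f,f_Y)$ are of the form $n^{-1}\exp\{(1+o(1))\ell_n\}$, where, with $L=\log n$,
$$\ell_n=\begin{cases}L\log\log L/\log L,&\gamma=1,\\ (1-1/\gamma)\{L/(2a)\}^{1/\gamma}\log L,&1<\gamma\le2,\\ 2R\,(L/\log L)^{1/2},&\gamma>2.\end{cases}$$
\end{thm}

For every $\gamma>0$, the class $\cG_b$ contains a class $\cF_\gamma$ with a smaller constant $A$. By Proposition~\ref{P:lin}, linear estimators therefore have no polynomial rate over $\cG_b$. Our estimator does.

\begin{thm}\label{T:3}
Let $b>0$ and
$$\beta=\min\Big\{\frac b{b+1},\ \frac{2b+1}{2b+5},\ \frac12\Big\}.$$
Then $\cR_n^*(\cG_b)=n^{-\beta+o(1)}$. This rate is attained by $\hat f^{[M,r,\tau]}$ when $M$ is the power of two in $[n^{\beta/b},2n^{\beta/b})$, $R\le r\le R+1/L$ and $\tau=L^2/\sqrt n$.
\end{thm}

The three expressions for $\beta$ apply when $b\le1/2$, $1/2\le b\le3/2$ and $b\ge3/2$, respectively.

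\subsection{Adaptivity}

\begin{thm}\label{T:4}
The upper bounds of Theorems~\ref{T:1}, \ref{T:2} and \ref{T:3} hold for $\hat f_{\rm CV}$, for all values of $R,A,a,\gamma$ and $b$.
\end{thm}

In comparison, the adaptivity result of Delaigle and Meister~(2021) has exponent $\gamma$, holds in probability and requires a known lower bound on $\gamma$. Some questions remain open. We do not determine the power of $\log n$ in Theorem~\ref{T:1} or the $o(1)$ terms in Theorems~\ref{T:2} and \ref{T:3}. Also, although \eqref{eq:crit} is a convex problem, we do not claim that it can be solved in polynomial time.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large. The positive constants $c,C$ may change from line to line. They, and all $o(1)$ terms, are uniform over the class considered.

\subsection{Side results}

\paragraph{Gaussian estimates.}
Let $Q_M$ be the law of $(\theta_1,\ldots,\theta_M)$, and put $f=f_{Q_M}$ and $h=f_{\hat Q}-f$. In the upper bounds we keep only the first $M$ coordinates of $Z_i$, whose law is $P=f\mu$. Write $\nu(g)=n^{-1}\sum_ig(Z_i)-\int g\,dP$. The norms of $L_p(\mu)$ and $L_2(P)$ are $\|\cdot\|_p$ and $\|\cdot\|_P$. By Jensen's inequality $\|f\|_p\le e^{(p-1)R^2/2}$ for $p\geq 1$, and hence $\|g\|_P\le C\|g\|_4$. Differentiating in $\theta$ gives $\|\Phi_\theta-\Phi_{\theta'}\|_4\le C|\theta-\theta'|$ on bounded sets.

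Let $H_k$ be the orthonormal Hermite polynomials, $\cP_K$ the space of polynomials of degree at most $K$ on $\R^M$, and $\Pi_K$ the orthogonal projection onto $\cP_K$ in $L_2(\mu)$. The projection onto another subspace $S$ is $\Pi_S$. We use Gaussian hypercontractivity (Janson, 1997, Chapter~5):
\begin{equation}\label{eq:hyper}
\|g\|_p\le(p-1)^{K/2}\|g\|,\qquad g\in\cP_K,\ p\ge2.
\end{equation}
The Hermite component of degree $k$ of $\Phi_\theta$ is the coefficient of $t^k$ in $\Phi_{t\theta}$, and its norm is $|\theta|^k/\sqrt{k!}$. Thus
\begin{equation}\label{eq:tail}
\|\Phi_\theta-\Pi_K\Phi_\theta\|_4\le\sum_{k>K}(\sqrt3|\theta|)^k/\sqrt{k!}.
\end{equation}
Let $K_n$ be the smallest $K$ for which the right hand side is at most $n^{-1/2}$ when $|\theta|=\log L$. Stirling's formula gives $K_n\sim L/\log L$.

Since $H_k'=\sqrt kH_{k-1}$, the directional derivative $\partial_w$ has norm at most $|w|\sqrt K$ on $\cP_K$. Translation by $w$ equals $\exp(\partial_w)$, so for $g\in\cP_K$,
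\begin{equation}\label{eq:shift}
\int g^2\Phi_w\,d\mu=\|g(\cdot+w)\|^2\le e^{2|w|\sqrt K}\|g\|^2,\qquad \|g\|_P\le e^{R\sqrt K}\|g\|.
\end{equation}

The following lemma is a version of Lemma~3.1 in Delaigle and Meister~(2021), with the operator norm in place of the Hilbert--Schmidt norm.

\begin{lem}\label{L:proj}
Let $\theta\sim Q$ with $|\theta|\le R$. Let $u$ be its orthogonal projection onto a fixed closed subspace, $Q'$ the law of $u$, and $v=\theta-u$. Then $\|f_Q-f_{Q'}\|^2\le C\|E(v\otimes v)\|_{\rm op}$.
\end{lem}

\begin{proof}
Put $\Sigma=E(v\otimes v)$ and let $(u',v')$ be an independent copy of $(u,v)$. By \eqref{eq:mix},
$$\|f_Q-f_{Q'}\|^2=E\{e^{u\cdot u'}(e^{v\cdot v'}-1)\}\le E(e^{u\cdot u'}v\cdot v')+CE(v\cdot v')^2.$$
The first term is $\int|E\{v\Phi_u(z)\}|^2d\mu(z)\le\|\Sigma\|_{\rm op}E\|\Phi_u\|^2$. Also $E(v\cdot v')^2={\rm tr}(\Sigma^2)\le R^2\|\Sigma\|_{\rm op}$.
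\end{proof}

In particular $\|f_Q-f\|^2\le C\rho_M$. For our choices of $M$ this is within all the claimed upper bounds, so it suffices to bound $E\|h\|^2$. Since $\|h\|\le C$, events of probability at most $1/n$ can be ignored. The identity $\int\theta_j^2\,d(\hat Q-Q_M)=\sqrt2\langle h,H_2(z_j)\rangle$, Bessel's inequality and Assumption~3 give
\begin{equation}\label{eq:mass}
\int\sum_{j>m}\theta_j^2\,d(\hat Q+Q_M)\le2\sqrt M(\rho_m+\|h\|),\qquad m\geq1.
\end{equation}

\paragraph{The empirical process.}
Let $\Omega\subset\{z\in\R^M:|z|\le n\}$ be a deterministic set with $P(\Omega^c)\le n^{-4}$, and put $\Delta(\theta)=\nu(1_\Omega\psi_\theta)$. We may assume that all $Z_i$'s lie in $\Omega$. With $t=\sqrt L$,
\begin{equation}\label{eq:clip}
\|\Phi_\theta-\psi_\theta\|_P^2\le B^{-t}\int\Phi_\theta^{t+2}\,dP\le\exp(-L^{7/6}+CL)\le n^{-4}.
\end{equation}
Hence $n^{-1}\sum_i\psi_\theta(Z_i)=\langle f,\Phi_\theta\rangle+\Delta(\theta)+O(n^{-2})$, uniformly for $|\theta|\le r$. Comparing the values of \eqref{eq:crit} at $\hat Q$ and at any competitor $G$ yields
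\begin{equation}\label{eq:basic}
\|h\|^2\le\|f_G-f\|^2+\int\{2\Delta(\theta)-\tau|\theta|_*\}\,d(\hat Q-G)+Cn^{-2}.
\end{equation}

\begin{lem}\label{L:max}
Let $k\le n$, and let $g_\theta$, for $\theta\in\R^k$ with $|\theta|\le r$, be bounded functions such that $\|g_\theta-g_{\theta'}\|_\infty\le n^3|\theta-\theta'|$. With probability at least $1-n^{-3}$, for all such $\theta$,
$$|\nu(g_\theta)|\le C\big\{\|g_\theta\|_P(kL/n)^{1/2}+\|g_\theta\|_\infty kL/n+n^{-2}\big\}.$$
\end{lem}

\begin{proof}
The ball has an $n^{-6}$-net with at most $e^{CkL}$ points. On the net, use Bernstein's inequality and a union bound. Moving $\theta$ to the nearest point of the net changes $g_\theta$ by at most $n^{-3}$ uniformly.
\end{proof}

The functions $1_\Omega\psi_\theta$ have Lipschitz constant at most $B(n+r)$ in $\theta$, so the lemma applies to them.

\paragraph{Spherical harmonics.}
We use the following facts; see Dai and Xu~(2013, Chapter~1). Let $d\omega$ be the uniform probability measure on the unit sphere of $\R^m$, and let $p_{l,j}$, $1\le j\le d_{m,l}$, be an orthonormal basis of the harmonics of degree $l$. Then $\sum_jp_{l,j}^2\equiv d_{m,l}$. The Funk--Hecke formula gives, for $t\geq0$,
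$$\int e^{t^2\omega\cdot\omega'}p_{l,j}(\omega')\,d\omega'=\Lambda_l(t)p_{l,j}(\omega),\qquad\Lambda_l(t)=\sum_{k\ge0}\frac{(t^2/2)^{l+2k}}{k!\,(m/2)_{l+k}},$$
where $(x)_k$ is the rising factorial. In particular,
\begin{equation}\label{eq:Lam}
(t/R)^{2l}\lambda_{m,l}\le\Lambda_l(t)\le e^{t^4/4}(t/R)^{2l}\lambda_{m,l}.
\end{equation}
By \eqref{eq:mix}, for $t>0$ the functions
\begin{equation}\label{eq:e}
e_{l,j}=\Lambda_l(t)^{-1/2}\int\Phi_{t\omega}\,p_{l,j}(\omega)\,d\omega
\end{equation}
are orthonormal, and $\Phi_{t\omega}=\sum_{l,j}\Lambda_l(t)^{1/2}p_{l,j}(\omega)e_{l,j}$. Let ${\cal H}_{m,l}$ be the closed span of the products of a harmonic of degree $l$ and a radial function on $\R^m$. These spaces are orthogonal for different $l$, and $e_{l,j}\in{\cal H}_{m,l}$, again by the Funk--Hecke formula. Therefore
\begin{equation}\label{eq:ang}
\|\Pi_{{\cal H}_{m,l}}\Phi_u\|^2=d_{m,l}\Lambda_l(|u|)\le Cd_{m,l}\lambda_{m,l}
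\end{equation}
whenever $u\in\R^m$, $|u|\le R+1/L$ and $l\le L$.

\paragraph{Lower bounds.}
Let ${\rm Ham}$ denote the Hamming distance.

\begin{lem}\label{L:fano}
Let $d\ge32$ and $\epsilon>0$. Suppose that a class contains densities $f_\bs\ge1/2$, indexed by at least half of the vectors $\bs\in\{-1,1\}^d$, such that
$$\epsilon\,{\rm Ham}(\bs,\bs')\le\|f_\bs-f_{\bs'}\|^2\le d/(100n).$$
Then its minimax risk is at least $\epsilon d/32$.
\end{lem}

\begin{proof}
A Hamming ball of radius $d/4$ has at most $2^de^{-d/8}$ points, by Hoeffding's inequality. We can thus select at least $e^{d/8}/2$ indices at mutual distance at least $d/4$. The Kullback--Leibler divergence between two of the sample distributions is at most $n\int(f_\bs-f_{\bs'})^2/f_{\bs'}\,d\mu\le d/50$. By Fano's inequality (Tsybakov, 2009, Chapter~2), the maximal error probability of any test between the selected indices is at least $1-(d/50+\log2)/(d/8-\log2)\ge1/2$. An error of the minimum distance test forces a loss of at least $\epsilon d/16$.
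\end{proof}

In the next lemma, the heavy atom at zero is taken from Delaigle and Meister~(2021). Perturbations of a mixing law by orthogonal polynomials appear in Kim~(2014).

\begin{lem}\label{L:low}
Let $\gamma>0$ and $\bar\gamma=\min(\gamma,1)$. If $(m,l)$ is admissible, $d_{m,l}\ge32$ and $\log(l+1)\le m^{\bar\gamma}$, then $\cR_n^*(\cF_\gamma)\ge c\,d_{m,l}/n$.
\end{lem}

\begin{proof}
Write $d=d_{m,l}$ and $p_\bs=\sum_js_jp_{l,j}$, and note that $l\ge1$. On a great circle, $p_\bs$ is a trigonometric polynomial of degree at most $l$, so its derivative is bounded by $l\|p_\bs\|_\infty$. Thus $\|p_\bs\|_\infty$ is at most twice the maximum of $|p_\bs|$ over a geodesic $1/(2l)$-net, which can be chosen with at most $(Cl)^m$ points. By Hoeffding's inequality, at least half of the sign vectors satisfy
$$\|p_\bs\|_\infty^2\le Cdm\log(l+1)\le Cdm^{1+\bar\gamma}.$$
We use only these. Put $\eta=c_1m^{(1+\bar\gamma)/2}e^{-am^\gamma}$ and $\xi^2=c_2/(n\lambda_{m,l})$. Let $Q_\bs$ be the sum of $(1-\eta)\delta_0$ and the image of $\{\eta+\xi p_\bs(\omega)\}d\omega$ under $\omega\mapsto R\omega$. For small $c_1$ we have $\eta\le1/2$. By admissibility, $\xi\|p_\bs\|_\infty\le\eta$ if $c_2$ is small relative to $c_1^2$. So $Q_\bs$ is a probability measure and $f_{Q_\bs}\ge1/2$.

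The second moment matrix of $Q_\bs$ is bounded by $2\eta R^2I_m/m$. At an index $1\le j<m$, the left hand side in Assumption~3 is therefore at most $2\eta R^2\sqrt{m-j}/m$, and it vanishes for $j\geq m$. Since $m^\gamma-j^\gamma\ge\bar\gamma m^{\bar\gamma-1}(m-j)$, we have
$$\sqrt{m-j}\,e^{-am^\gamma}\le Cm^{(1-\bar\gamma)/2}e^{-aj^\gamma}.$$
Hence Assumption~3 holds for small $c_1$. Finally, by \eqref{eq:e},
$$\|f_{Q_\bs}-f_{Q_{\bs'}}\|^2=4\xi^2\Lambda_l(R)\,{\rm Ham}(\bs,\bs').$$
By \eqref{eq:Lam}, Lemma~\ref{L:fano} applies with $\epsilon=4c_2/n$ when $c_2$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}}

Put $\alpha=(1-\gamma)/(2-\gamma)$ and $\kappa=\gamma/(2-\gamma)$, so that $1-\alpha=(1+\kappa)/2=1/(2-\gamma)$.

\paragraph{Expansion of $D_n$ and the lower bound.}
We begin with a rough estimate. Fix $\gamma'\in(0,1)$ and $c_0>0$, and suppose that $m\le CL^{1/\gamma'}$ and $d_{m,l}\le n^{c_0}\lambda_{m,l}$. From $d_{m,l}\le\binom{m+l-1}{l}$ we obtain $\lambda_{m,l}\le R^{2l}/(l!\,d_{m,l})$, and so $d_{m,l}^2\,l!\le n^{c_0}R^{2l}$. It follows that $l=O(L/\log L)$, and hence $l\log l=l\log L+o(L)$. Using also $d_{m,l}\le\{e(1+m/l)\}^l$, we get
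\begin{equation}\label{eq:two}
\begin{split}
2\log d_{m,l}+l\log L&\le c_0L+o(L),\\ \log d_{m,l}&\le(1/\gamma'-1)\,l\log L+o(L).
\end{split}
\end{equation}
Together these give
\begin{equation}\label{eq:rough}
d_{m,l}\le n^{c_0(1-\gamma')/(2-\gamma')+o(1)}.
\end{equation}

Admissibility means that $y:=\log d_{m,l}-\log\lambda_{m,l}+2am^\gamma\le L$. If $l\to\infty$ and $l/m\to0$, then
\begin{equation}\label{eq:stir}
\log d_{m,l}=l\log(em/l)+o(l),\qquad\log\lambda_{m,l}=l\log(R^2/m)+o(l).
\end{equation}
With $t=m^\gamma/l$, this implies
\begin{equation}\label{eq:lagr}
\log d_{m,l}=\alpha y+\frac l{2-\gamma}\big\{1+\log t-2a(1-\gamma)t+2(1-\gamma)\log R+o(1)\big\}.
\end{equation}
Apart from $o(1)$, the expression in braces is maximal at $t_*=1/\{2a(1-\gamma)\}$, where it equals $(2-\gamma)c_*/\kappa$.

Take $m=\lceil(t_*l)^{1/\gamma}\rceil$. Then $y=\kappa^{-1}l\log l+c'l+o(l)$ for a real constant $c'$. The largest $l$ with $y\le L$ therefore satisfies $l\sim\kappa L/\log L$ and $y=L+o(l)$. By \eqref{eq:lagr},
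$$\log D_n\ge\alpha L+\{c_*+o(1)\}L/\log L.$$

Conversely, let $(m,l)$ attain $D_n$. Since $\lambda_{m,l}\le e^{R^2}$, we have $m\le CL^{1/\gamma}$. We know that $\log D_n\ge\alpha L+o(L)$, so \eqref{eq:two} with $c_0=1$ and $\gamma'=\gamma$ forces $l\sim\kappa L/\log L$. The bound $D_n\le\{e(1+m/l)\}^l$ then forces $l/m\to0$. Now \eqref{eq:lagr} gives the reverse inequality, which proves \eqref{eq:Dn}. Lemma~\ref{L:low}, applied to this pair, gives $\cR_n^*(\cF_\gamma)\ge cD_n/n$.

\medskip
We prove the upper bound in five steps. The idea is to split the noise into blocks, and to bound each block either through its dimension or through the mass that $\hat Q$ and $Q_M$ can place on it. Put
$$K=\Big\lceil\frac{3\kappa L}{2\log L}\Big\rceil,\qquad\gamma_0=\frac{2\gamma}{1+\gamma},\qquad m_0=\lceil L^{1/\gamma_0}\rceil.$$
Then $\gamma<\gamma_0<1$ and $K\le L\le m_0\le M$. Fix an integer $q$ with $q/(q+1)>\gamma_0$ and $2q+1>4/\gamma$.

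\paragraph{Step 1: reduction to polynomials.}
Let $\Omega=\{z:|z|^2\le4M,\ f(z)\le n\}$. Since $M/L\to\infty$ and each moment of $f$ is bounded, $P(\Omega^c)\le n^{-4}$. Mehler's formula for the products $H_{\bf k}(z)=\prod_jH_{k_j}(z_j)$ reads
$$\sum_{\bf k}t^{k_1+\cdots+k_M}H_{\bf k}(z)^2=(1-t^2)^{-M/2}\exp\{t|z|^2/(1+t)\},\qquad 0<t<1.$$
Taking $t=K/M$ and using the Cauchy--Schwarz inequality, we find that for $g\in\cP_K$,
\begin{equation}\label{eq:sup}
\|1_\Omega g\|_\infty\le(M/K)^{K/2}e^{CK}\|g\|=n^{3\alpha/4+o(1)}\|g\|\le\sqrt n\,\|g\|.
\end{equation}
This also verifies the Lipschitz condition of Lemma~\ref{L:max} for the projections of $\Phi_\theta$ used below.

By \eqref{eq:tail}, \eqref{eq:clip} and \eqref{eq:sup}, the function $1_\Omega(\psi_\theta-\Pi_K\Phi_\theta)$ has $L_2(P)$-norm at most $n^{-3\kappa/4+o(1)}$ and supremum norm at most $n^{3\alpha/4+o(1)}$. By Lemma~\ref{L:max}, its image under $\nu$ is uniformly at most
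$$n^{-1/2-3\kappa/4+o(1)}+n^{3\alpha/4-1+o(1)}=o(D_n/n).$$
Thus \eqref{eq:basic} with $G=Q_M$ gives
\begin{equation}\label{eq:red}
\|h\|^2\le2\int\nu(1_\Omega\Pi_K\Phi_\theta)\,d(\hat Q-Q_M)+D_n/n.
\end{equation}
Applying Lemma~\ref{L:max} directly to $\Delta$ in \eqref{eq:basic} also gives $\|h\|^2\le n^{-1/2+o(1)}$. So we may assume that $\|h\|\le n^{-1/5}$.

\paragraph{Step 2: variance on invariant subspaces.}
Let $S\subset\cP_K$ be a nonzero subspace that is invariant under rotations of the first $m_0$ coordinates. Let $k_S$ be the sum of the squares of an orthonormal basis of $S$. We claim that
\begin{equation}\label{eq:inv}
\int k_Sf^{q+1}\,d\mu\le C\dim S.
\end{equation}
The probability measure $\pi=k_S\mu/\dim S$ has the same invariance, and is an average of measures $g^2\mu$ with $g\in\cP_K$ and $\|g\|=1$. Let $|w|\le2(q+1)R$. By \eqref{eq:shift},
\begin{equation}\label{eq:mgf}
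\int e^{w\cdot z}\,d\pi\le Ce^{2|w|\sqrt K}.
\end{equation}
If in addition $0\neq w\in\R^{m_0}$, averaging over rotations gives
$$\int e^{w\cdot z}\,d\pi\le\int\exp\Big(\frac{|w|^2}{2m_0}\sum_{j\le m_0}z_j^2\Big)d\pi\le2^{|w|^2}\Big(\frac{p+1}{p-1}\Big)^K\le C.$$
The first inequality follows from the series for $\Lambda_0$. The second uses H\"older's inequality with exponent $p=m_0/(2|w|^2)$ and \eqref{eq:hyper}, and the third uses $K\le m_0$.

Write $\theta=u+v$, where $u$ consists of the first $m_0$ coordinates. If $|v|^2\le1/K$, the last two displays and the Cauchy--Schwarz inequality give $\int e^{(q+1)\theta\cdot z}d\pi\le C$. Otherwise this integral is at most $e^{C\sqrt K}$, by \eqref{eq:mgf}. But
$$Q_M(|v|^2>1/K)\le K\sqrt M\rho_{m_0}\le L^C\exp\{-aL^{(1+\gamma)/2}\},$$
which is $o(e^{-C\sqrt K})$. Since $f^{q+1}(z)\le\int e^{(q+1)\theta\cdot z}\,dQ_M(\theta)$, this proves \eqref{eq:inv}.

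\paragraph{Step 3: levels and blocks.}
The \emph{level} of $\theta\in\R^M$ is the smallest integer $m\in[m_0,M]$ with $\sum_{j>m}\theta_j^2\le M^{-2q}$. Put
$$\eta_{m_0}=1,\qquad\eta_m=\max(e^{-am^\gamma},n^{-1/5})\quad(m>m_0).$$
By \eqref{eq:mass} at the index $m-1$, Markov's inequality and $\|h\|\le n^{-1/5}$,
\begin{equation}\label{eq:lev}
(\hat Q+Q_M)\{\theta\text{ has level }m\}\le L^C\eta_m.
\end{equation}

For $m_0\le m\le M$ and $l+i\le K$, let the \emph{block} $U_{m,l,i}$ be spanned by the polynomials
$$p(z_1,\ldots,z_m)\,(z_1^2+\cdots+z_m^2)^j\,H_{\bf k}(z_{m+1},\ldots,z_M),\qquad l+2j+i\le K,$$
where $p$ is harmonic and homogeneous of degree $l$ and $H_{\bf k}$ has total degree $i$. For each fixed $m$, the blocks form an orthogonal decomposition of $\cP_K$. There are at most $L^C$ blocks in total, and each is invariant in the sense of Step~2. Factorising $\Phi_\theta$ after the $m$th coordinate and using \eqref{eq:ang}, we obtain, for $\theta$ of level $m$ with $|\theta|\le r$,
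\begin{equation}\label{eq:block}
\dim U_{m,l,i}\le Kd_{m,l}M^i,\qquad\|\Pi_{U_{m,l,i}}\Phi_\theta\|\le C(d_{m,l}\lambda_{m,l})^{1/2}M^{-qi}.
\end{equation}

\paragraph{Step 4: the cost of a block.}
Put $x_{m,l}=n\eta_m^2\lambda_{m,l}/d_{m,l}$. We show that for every block and every $T\ge1$,
\begin{equation}\label{eq:cost}
d_{m,l}\min\big\{M^iT^{-q},\ (Tx_{m,l})^{1/2}M^{-qi}\big\}\le L^CD_n.
\end{equation}
Bound the minimum by a weighted geometric mean, giving the second entry the weight $1/(q+1)$ or $2q/(2q+1)$. In both cases the resulting powers of $M$ and $T$ are nonpositive. The left hand side is thus at most $\min(F_l,F_l')$, where
$$F_l=d_{m,l}\,x_{m,l}^{1/(2q+2)},\qquad F_l'=d_{m,l}\,x_{m,l}^{q/(2q+1)}.$$
For $l\le L$ we have $d_{m,l+1}/d_{m,l}\asymp m/(l+1)$ and $x_{m,l+1}/x_{m,l}\asymp(l+1)/m^2$. In this range $d_{m,l}$ increases and $x_{m,l}$ decreases. By the choice of $q$,
$$\frac{F_{l+1}}{F_l}\ge\frac{c\,m_0^{q/(q+1)}}{L}>1,\qquad\text{and}\qquad\frac{F'_{l+1}}{F'_l}\le\frac{CM^{1/(2q+1)}}{\sqrt l}<1\ \text{ if }l\ge\sqrt L.$$

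Let $l_1$ be the first $l$ with $x_{m,l}<1$. Then $l_1\geq1$, and $l_1=O(L/\log L)$ by the argument before \eqref{eq:two}. Put $l_2=\max(l_1,\lceil\sqrt L\rceil)$. For $l\le l_1$ we have $F_l\le F_{l_1}\le d_{m,l_1}$. For $l_1\le l\le l_2$ we have $F_l\le d_{m,l}$, and for $l_2\le l\le K$ we have $F'_l\le F'_{l_2}\le d_{m,l_2}$. In all cases,
$$\min(F_l,F_l')\le d_{m,l_2}\le CMd_{m,l_1-1}+n^{o(1)}.$$

It remains to check that $d_{m,l_1-1}\le D_n$, and we know that $x_{m,l_1-1}\ge1$. If $\eta_m=e^{-am^\gamma}$, the pair $(m,l_1-1)$ is admissible. If $m=m_0$, use \eqref{eq:rough} with $(c_0,\gamma')=(1,\gamma_0)$. If $\eta_m=n^{-1/5}$, use it with $(c_0,\gamma')=(3/5,\gamma)$. In the last two cases the exponent is strictly smaller than $\alpha$. This proves \eqref{eq:cost}.

\paragraph{Step 5: conclusion.}
Partition $\Omega$ into $\Omega_1=\Omega\cap\{f\le1\}$ and the sets $\Omega_T=\Omega\cap\{T/2<f\le T\}$, for powers of two $2\le T\le2n$. Call a block \emph{$T$-strong} if the minimum in \eqref{eq:cost} is attained by the first entry, and \emph{$T$-weak} otherwise. Let $S_T$ be the sum of all $T$-strong blocks. It is a deterministic invariant subspace, and $T^{-q}\dim S_T\le L^CD_n$ by \eqref{eq:block} and \eqref{eq:cost}.

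Let $\zeta_T\in S_T$ represent the linear functional $g\mapsto\nu(1_{\Omega_T}g)$ on $S_T$. By \eqref{eq:inv}, or directly when $T=1$,
\begin{equation}\label{eq:zeta}
E\|\zeta_T\|^2\le\frac1n\int_{\Omega_T}k_{S_T}f\,d\mu\le\frac{C\dim S_T}{nT^q}\le L^C\frac{D_n}n.
\end{equation}
With $g_{T,\theta}=(\Pi_K-\Pi_{S_T})\Phi_\theta$, the integral in \eqref{eq:red} equals
$$\sum_T\langle\zeta_T,h\rangle+\sum_T\int\nu(1_{\Omega_T}g_{T,\theta})\,d(\hat Q-Q_M).$$
Since $f\le T$ on $\Omega_T$, Lemma~\ref{L:max} and \eqref{eq:sup} give, for all $T$ and $\theta$,
$$|\nu(1_{\Omega_T}g_{T,\theta})|\le L^C(T/n)^{1/2}\|g_{T,\theta}\|+Cn^{-2}.$$
Now $\|g_{T,\theta}\|$ is the distance from $\Pi_K\Phi_\theta$ to $S_T$. If $\theta$ has level $m$, this is at most the sum of $\|\Pi_{U_{m,l,i}}\Phi_\theta\|$ over the $T$-weak blocks with that value of $m$. By \eqref{eq:lev}, \eqref{eq:block} and \eqref{eq:cost},
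\begin{align*}
\Big(\frac Tn\Big)^{1/2}\int\|g_{T,\theta}\|\,d(\hat Q+Q_M)&\le L^C\sum_{T\text{-weak}}\eta_m\Big(\frac{Td_{m,l}\lambda_{m,l}}n\Big)^{1/2}M^{-qi}\\
&=\frac{L^C}n\sum_{T\text{-weak}}d_{m,l}(Tx_{m,l})^{1/2}M^{-qi}\le L^C\frac{D_n}n.
\end{align*}
There are $O(L)$ values of $T$. So, outside an event of probability $O(Ln^{-3})$,
$$\|h\|^2\le2\|h\|\sum_T\|\zeta_T\|+L^CD_n/n.$$
Solving for $\|h\|$ and using \eqref{eq:zeta} gives $E\|h\|^2\le L^CD_n/n$. \hfill$\square$

\subsection{Proof of Proposition~\ref{P:lin}}

Suppose that $n^{-1}\sum_iG_n(Z_i)$ has maximal risk $\varrho<\infty$. Its variance under $Q=\delta_0$ is at most $\varrho$. So $G_n$ is square integrable under $\mu$, and ${\cal A}g=\int G_n(z)g(z)\,d\mu(z)$ defines a bounded operator on $L_2(\mu)$. The expectation of the estimator under $Q$ is ${\cal A}f_Q$.

Take $l=\lfloor\gamma L/\log L\rfloor$ and $m=\lceil l^{1/\gamma}\rceil$, and define $e_{l,j}$ by \eqref{eq:e} with $t=R$. These functions have mean zero, so Bessel's inequality gives $\sum_j\|{\cal A}e_{l,j}\|^2\le n\varrho$.

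With $\eta=\rho_m/R^2$, the law $(1-\eta)\delta_0+\eta\delta_{R\omega}$ is in the class for every unit vector $\omega\in\R^m$. Comparing its bias with that at $\delta_0$ gives $\eta\|({\cal A}-I)\Phi_{R\omega}\|\le2\sqrt\varrho$. Bessel's inequality in $L_2(d\omega)$ then yields $\Lambda_l(R)\sum_j\|({\cal A}-I)e_{l,j}\|^2\le4\varrho/\eta^2$. Therefore
$$d_{m,l}=\sum_j\|e_{l,j}\|^2\le2n\varrho+8\varrho/(\eta^2\lambda_{m,l}).$$
By \eqref{eq:stir}, $d_{m,l}=n^{1-\gamma+o(1)}$ and $\lambda_{m,l}=n^{-1+o(1)}$. Since $\eta=n^{o(1)}$, the result follows. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:2}}

\paragraph{Upper bound.}
Here $M=O(L)$, so we can take $\Omega=\{|z|\le C_0\sqrt L\}$ with $C_0$ large. On this set $\psi_\theta=\Phi_\theta$. Let $K=K_n$ and $m=\lceil\{L/(2a)\}^{1/\gamma}\rceil$, so that $\rho_m\le An^{-1/2}$. Let $S$ be spanned by the products of a polynomial of degree at most $K$ in $z_1,\ldots,z_m$ and an affine function of $z_{m+1},\ldots,z_M$. Split $\theta=u+v$ after the $m$th coordinate. Then
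$$g_\theta:=\Phi_\theta-\Pi_S\Phi_\theta=(\Phi_u-\Pi_K\Phi_u)(1+v\cdot z)+\Phi_u(\Phi_v-1-v\cdot z).$$
By independence and \eqref{eq:tail}, $\|g_\theta\|_P\le C(n^{-1/2}+|v|^2)$.

For $z\in\Omega$, apply Cauchy's estimate to $t\mapsto\exp(tu\cdot z-t^2|u|^2/2)$ on the circle $|t|=2$. It gives $|\Phi_u-\Pi_K\Phi_u|\le2^{-K}e^{C\sqrt L}$, and the same bound for the gradient in $u$. Taylor's formula bounds the second term of $g_\theta$ by $e^{C\sqrt L}|v|^2$. Hence $\|1_\Omega g_\theta\|_\infty\le1+n^{o(1)}|v|^2$, and Lemma~\ref{L:max} applies and gives
$$|\nu(1_\Omega g_\theta)|\le L^C(n^{-1}+n^{-1/2}|v|^2).$$

Let $\zeta\in S$ represent $g\mapsto\nu(1_\Omega g)$ on $S$. By \eqref{eq:basic} with $G=Q_M$ and \eqref{eq:mass},
$$\|h\|^2\le2\|\zeta\|\,\|h\|+L^C(n^{-1}+n^{-1/2}\|h\|).$$
By \eqref{eq:shift}, $E\|\zeta\|^2\le n^{-1}e^{2R\sqrt{K+1}}\dim S$. Consequently,
$$E\|h\|^2\le\frac{L^C}n\,e^{2R\sqrt K}\binom{m+K}m.$$
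The logarithm of the binomial coefficient is asymptotic to $K\log(m/K)$ if $\gamma=1$, and to $m\log(K/m)$ if $\gamma>1$. For $\gamma\le2$ it is asymptotic to $\ell_n$ and dominates $\sqrt K$. For $\gamma>2$ it is $o(\sqrt K)$, and $2R\sqrt K\sim\ell_n$.

\paragraph{Lower bound for $1\le\gamma\le2$.}
Fix $\epsilon\in(0,1/2)$. If $\gamma=1$, take $m=\lfloor\epsilon L/(2a)\rfloor$ and $l=\lfloor(1-2\epsilon)L/\log L\rfloor$. If $\gamma>1$, take $m=\lfloor\{(1-2\epsilon)L/(2a)\}^{1/\gamma}\rfloor$ and $l=\lfloor\epsilon L/\log L\rfloor$. In both cases
$$\log d_{m,l}\sim(1-2\epsilon)^{1/\gamma}\ell_n=o(L),\qquad-\log\lambda_{m,l}\le l\log L+O(l).$$
So $(m,l)$ is admissible. Apply Lemma~\ref{L:low} and let $\epsilon\downarrow0$.

\paragraph{Lower bound for $\gamma>2$.}
We use laws carried by the first coordinate, for which Assumption~3 is automatic. Fix $\epsilon\in(0,1)$, let $k=\lfloor(1-\epsilon)L/\log L\rfloor$, and put
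$$\varsigma=\sum_{i=0}^k(-1)^{k-i}\binom ki\delta_{iR/k},\qquad g=\int\Phi_\theta\,d\varsigma(\theta).$$
The moments of the finite difference $\varsigma$ are nonnegative. They vanish below order $k$, and the $k$th equals $k!(R/k)^k$. Thus the Hermite coefficients of $g$ are nonnegative and vanish below degree $k$, and
$$\|g\|\ge\sqrt{k!}\,(R/k)^k=n^{-(1-\epsilon)/2+o(1)}.$$
Every term of $g(\cdot+R)=\sum_jR^jg^{(j)}/j!$ has nonnegative Hermite coefficients. Keeping only $j=\lfloor R\sqrt k\rfloor$, we get
\begin{equation}\label{eq:gain}
\|g(\cdot+R)\|^2\ge\binom kj\frac{R^{2j}}{j!}\|g\|^2=e^{\{2R+o(1)\}\sqrt k}\|g\|^2.
\end{equation}

The signed measure $c_1e^{R\theta}d\varsigma(\theta)/(\sqrt n\|g\|)$ has total variation $o(1)$. Complete its positive and negative parts to probability measures $Q_+$ and $Q_-$ by adding mass at the point $R$. Then $f_{Q_\pm}\ge\Phi_R/2$ and
$$f_{Q_+}-f_{Q_-}=\frac{c_1}{\sqrt n\|g\|}\big\{g(\cdot+R)-\langle g,\Phi_R\rangle\Phi_R\big\}.$$
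Since $\int g(\cdot+R)^2\Phi_R^{-1}\,d\mu=e^{R^2}\|g\|^2$, the $\chi^2$-divergence between these densities is at most $Cc_1^2/n$. By \eqref{eq:gain}, their squared distance is at least $n^{-1}e^{\{2R+o(1)\}\sqrt k}$. Le Cam's two-point bound (Tsybakov, 2009, Theorem~2.2) gives the same lower bound for the minimax risk. Finally, let $\epsilon\downarrow0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:3}}

\paragraph{Upper bound.}
Put $t=n^{-\beta}$. Then $\rho_M\le At$, and $M/n\le2t$ because $\beta\le b/(b+1)$. Take $\Omega=\{|z|\le n\}$. For $m=1,2,4,\ldots,M$, let $\theta^{[m]}$ consist of the first $m$ coordinates of $\theta$, and set $\theta^{[1/2]}=0$. The function $1_\Omega(\psi_{\theta^{[m]}}-\psi_{\theta^{[m/2]}})$ depends on $m$ parameters, is bounded by $B$, and has $L_2(P)$-norm at most $C|\theta^{[m]}-\theta^{[m/2]}|$. Applying Lemma~\ref{L:max} and summing over $m$ gives
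$$|\Delta(\theta)-\Delta(0)|\le CLn^{-1/2}|\theta|_*+CBML/n\le\tau|\theta|_*/2+n^{o(1)}t.$$
By \eqref{eq:basic}, for every competitor $G$,
\begin{equation}\label{eq:orac}
\|h\|^2\le\|f_G-f\|^2+2\tau\int|\theta|_*\,dG+n^{o(1)}t.
\end{equation}

The diagonal block of $\Gamma$ with indices $m/2<j\le m$ has Hilbert--Schmidt norm at most $Cm^{-b}$. So the sum $T_m$ of its eigenvalues that exceed $t$ satisfies
$$mT_m\le C\min(m^{3/2-b},\,m^{1-2b}/t)\le Cnt^2.$$
For $b\ge3/2$ the last inequality follows from the first entry, since $nt^2=1$. For $b\le1/2$ it follows from the second entry, $m\le2t^{-1/b}$ and $n=t^{-1-1/b}$. For $1/2<b<3/2$, the minimum is largest when $m^{b+1/2}=1/t$, where it equals $t^{-(3-2b)/(2b+1)}=nt^2$.

Let $G$ be the law of the projection of $\theta\sim Q_M$ onto the span of the corresponding eigenvectors of all the blocks. Then
$$\tau\int|\theta|_*\,dG\le\tau\Big(\sum_mmT_m\Big)^{1/2}\le L^Ct.$$
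The second moment matrix of the discarded part is positive semidefinite and has $O(L)$ diagonal blocks, each of operator norm at most $t$. Its operator norm is therefore at most $CLt$. Lemma~\ref{L:proj} gives $\|f_G-f\|^2\le CLt$, and \eqref{eq:orac} proves the upper bound.

\paragraph{Lower bound.}
For $b\ge3/2$, use the inclusion of a class $\cF_\gamma$ in $\cG_b$, apply Theorem~\ref{T:1} and let $\gamma\downarrow0$.

For $b\le1/2$, put $k=1$ and $m=\lfloor n^{1/(b+1)}\rfloor$. For $1/2<b<3/2$, put $k=m=\lfloor n^{2/(2b+5)}\rfloor$. In both cases,
$$k^2m\le n,\qquad k^{3/2}m^{1+b}\le n,\qquad km/n\asymp n^{-\beta}.$$
Fix a small $\epsilon>0$ and let $m_1=\lceil n^\epsilon\rceil\le m$. By Hoeffding's inequality for random sign vectors, there are $u_1,\ldots,u_k\in\R^{m_1}$ of norm $R/2$ whose mutual cosines are at most $n^{-\epsilon/3}$ in absolute value. The Gram matrix of the $\Phi_{u_i}$'s is the sum over $p\geq0$ of the positive semidefinite matrices $\{(u_i\cdot u_j)^p/p!\}_{i,j}$. For a fixed $p>3/\epsilon$, the off-diagonal absolute row sums of the $p$th matrix tend to zero. So the Gram matrix is bounded below by $c_\epsilon I_k$ for some $c_\epsilon>0$.

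At least half of the $k\times m$ sign matrices $\bs$ have operator norm at most $C\sqrt m$ (Vershynin, 2018, Theorem~4.4.5). For such a matrix, let $v_i$ be its $i$th row multiplied by $c_1k/\sqrt n$ and placed in coordinates $m_1+1,\ldots,m_1+m$. Define
$$Q_\bs=(1-\eta)\delta_0+\frac\eta k\sum_{i=1}^k\delta_{u_i+v_i},\qquad\eta=c_1m_1^{-b}.$$
Since $|v_i|\le c_1$, Assumption~2 holds for small $c_1$. The matrix $k^{-1}\sum_iv_i\otimes v_i$ has rank at most $k$ and operator norm at most $Cc_1^2km/n$, so its Hilbert--Schmidt norm is at most $Cc_1^2m^{-b}$. This gives Assumption~3 at the indices from $m_1$ on, because $m_1+m\le2m$. At smaller indices it follows from $\eta R^2\le Am_1^{-b}$.

The projection of $Q_\bs$ onto $\R^{m_1}$ does not depend on $\bs$, so Lemma~\ref{L:proj} gives $\|f_{Q_\bs}-f_{Q_{\bs'}}\|^2\le Cc_1^2km/n$. The component of $f_{Q_\bs}$ of Hermite degree one in the last $m$ variables is $\eta k^{-1}\sum_i\Phi_{u_i}(z)\,v_i\cdot z$. Hence
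$$\|f_{Q_\bs}-f_{Q_{\bs'}}\|^2\ge4c_\epsilon c_1^2\eta^2\,{\rm Ham}(\bs,\bs')/n.$$
Lemma~\ref{L:fano} with $d=km$ yields $\cR_n^*(\cG_b)\ge n^{-\beta-2b\epsilon+o(1)}$. Since $\epsilon$ is arbitrary, the proof is complete. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:4}}

Condition on the first $n_1$ observations. Now let $P=f_Q\mu$, and let $\nu$ be the centred empirical measure of the remaining observations. There are at most $L^3$ candidates. Let $g_0$ be one that is closest to $f_Q$. For any candidate $g$, split $g-g_0$ at Hermite degree $K_n$. Since all radii are at most $\log L$, \eqref{eq:tail} and \eqref{eq:shift} give
$$\|g-g_0\|_P\le e^{R\sqrt{K_n}}\|g-g_0\|+Cn^{-1/2}.$$
Bounding a maximum by a sum, we deduce that
$$\Xi=\max_g\frac{|\nu(g-g_0)|}{\|g-g_0\|+n^{-1/2}}\qquad\text{satisfies}\qquad E\,\Xi^2\le\frac{CL^3e^{2R\sqrt{K_n}}}n.$$
By the definition of $\hat f_{\rm CV}$,
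$$\|\hat f_{\rm CV}-f_Q\|^2\le\|g_0-f_Q\|^2+2\Xi\big(\|\hat f_{\rm CV}-f_Q\|+\|g_0-f_Q\|+n^{-1/2}\big),$$
and so $\|\hat f_{\rm CV}-f_Q\|^2\le4\|g_0-f_Q\|^2+8\Xi^2+2/n$. Taking expectations,
$$\cR(\hat f_{\rm CV},f_Y)\le4\min_{M,r,\tau}\cR(\hat f^{[M,r,\tau]},f_Y)+\frac1n\exp\Big\{\big(2R+o(1)\big)\Big(\frac L{\log L}\Big)^{1/2}\Big\},$$
where the minimum is over the grid of Section~\ref{sec:CV} and the candidates use $n_1$ observations. For each fixed class and all large $n$, the grid contains parameters that satisfy the conditions of the corresponding theorem at sample size $n_1$. We have $D_{n_1}/n_1\le2D_n/n$ and $\ell_{n_1}\sim\ell_n$, and the last term above is within each of the three upper bounds. \hfill$\square$

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bunea, F., Tsybakov, A.B., Wegkamp, M.H. and Barbu, A. (2010). SPADES and mixture models. \emph{Ann. Statist.} {\bf 38}, 2525--2558.
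\item Chen, J. and Wu, Y. (2026). Sharp regret--Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\item Dabo-Niang, S. (2004). Density estimation by orthogonal series in an infinite dimensional space: application to processes of diffusion type~I. \emph{J. Nonparametr. Stat.} {\bf 16}, 171--186.
\item Dai, F. and Xu, Y. (2013). \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer.
\item Delaigle, A. and Meister, A. (2021). Nonparametric density estimation for intentionally corrupted functional data. \emph{Statist. Sinica} {\bf 31}, 1915--1934. Numbering refers to the arXiv version of December 2019.
\item Doss, N., Wu, Y., Yang, P. and Zhou, H.H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} {\bf 51}, 62--95.
\item Hall, R., Rinaldo, A. and Wasserman, L. (2013). Differential privacy for functions and functional data. \emph{J. Mach. Learn. Res.} {\bf 14}, 703--727.
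\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item Jia, Z., Polyanskiy, Y. and Wu, Y. (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. arXiv:2306.12308.
\item Kim, A.K.H. (2014). Minimax bounds for estimation of normal mixtures. \emph{Bernoulli} {\bf 20}, 1802--1818.
\item Kim, A.K.H. and Guntuboyina, A. (2022). Minimax bounds for estimating multivariate Gaussian location mixtures. \emph{Electron. J. Stat.} {\bf 16}, 1461--1484.
\item Rigollet, P. and Tsybakov, A.B. (2007). Linear and convex aggregation of density estimators. \emph{Math. Methods Statist.} {\bf 16}, 260--280.
\item Rudemo, M. (1982). Empirical choice of histograms and kernel density estimators. \emph{Scand. J. Statist.} {\bf 9}, 65--78.
\item Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
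\end{list}}

\end{document}
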